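\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\lap}{\Delta}
\newcommand{\pd}{\partial}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[A short proof of interaction Morawetz for mNLS]{A short proof of the interaction Morawetz estimate for the magnetic Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the interaction Morawetz estimate of Colliander, Czubak and Lee for the defocusing magnetic Schr\"odinger equation in dimensions $n\geq3$. Adding a fixed background measure to the mass density in the Morawetz weight makes the action monotone, by a pointwise inequality. No smoothing estimate is needed as input, and the smallness condition on the gauge potentials is relaxed.
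\end{abstract}
\maketitle

\section{Introduction}
In this article we show that the magnetic interaction Morawetz estimate follows from a single monotonicity formula. Estimates of Morawetz type go back to \cite{Morawetz,LinStrauss}. The interaction estimate for the defocusing NLS,
\[
\big\||\nabla|^{-\frac{n-3}{2}}(\abs u^2)\big\|^2_{L^2([0,T]\times\R^n)}\lesssim \norm{u(0)}_{L^2}^2\sup_{[0,T]}\norm{u(t)}^2_{\dot H^{1/2}},
\]
was found in \cite{CKSTT} for $n=3$, by averaging the Morawetz weight $\abs{x-y}$ against $\abs{u(t,y)}^2dy$. The case $n\geq4$ is in \cite{RV,Visan}, and proofs valid in every dimension are in \cite{CGT,PV}. See \cite{GV} for a survey.

For $n\geq3$ and $p>0$, the defocusing magnetic equation is
\begin{equation}\tag{mNLS}
iD_tu+\lap_Au=\abs u^{2p}u,\qquad u(0)=u_0.
\end{equation}
Here $A_0$ and $A=(A_1,\dots,A_n)$ are real, independent of time and $C^1$ on $\R^n\setminus\{0\}$, and
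\[
D_\alpha=\pd_\alpha+iA_\alpha,\qquad D_t=D_0,\qquad \nabla_A=(D_1,\dots,D_n),\qquad \lap_A=D_jD_j.
\]
Greek indices start at $0$, Roman ones at $1$, and repeated indices are summed. We prove

\begin{thm}\label{main}
Let $n\geq3$, let $(A_0,A)$ satisfy \eqref{small}--\eqref{dyadic}, and let $u$ solve mNLS on $[0,T]$. Then
\begin{equation}\label{im}
\big\||\nabla|^{-\frac{n-3}{2}}(\abs u^2)\big\|^2_{L^2([0,T]\times\R^n)}\leq C\norm{u_0}_{L^2}^2\sup_{[0,T]}\norm{(-\lap_A)^{\frac14}u(t)}^2_{L^2},
\end{equation}
where $C$ depends only on $n$ and the potentials.
\end{thm}

This is the main theorem of Colliander, Czubak and Lee \cite[Theorem 1.1]{CCL}, under weaker conditions on the potentials (Remark \ref{compare}). As in that paper, \eqref{im} is an a priori estimate. The regularity of $u$ that the computation needs is specified in Section \ref{laws}.

The obstacle is the Lorentz force density $f$, which enters the momentum law and has no sign. In \cite{CCL} it is handled in two stages. First, the Morrey--Campanato smoothing estimates of Fanelli and Vega \cite{FV} are extended to the nonlinear equation. These come from a family of piecewise defined multipliers, a supremum over their radius, and an absorption argument. Then the force terms in the interaction identity are bounded by the smoothing norms, separately for $n=3$ and $n\geq4$. Cassano and D'Ancona \cite{CD} simplify the interaction identity and allow variable coefficients, for sufficiently small perturbations, but they also begin with a smoothing estimate. So does the recent work \cite{FMSWZ} on a damped equation.

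We change the weight instead. We average $\abs{x-y}$ against
\[
\abs{u(t,y)}^2dy+\norm{u_0}_{L^2}^2\,d\nu(y),
\]
where $\nu$ is a fixed finite measure, written down from the potentials. The first summand produces the left side of \eqref{im} and an error of size at most $\norm{u_0}_{L^2}^2\abs f$. The second contributes at least $\norm{u_0}_{L^2}^2\abs f$ at almost every point (Proposition \ref{background}). Thus the action is monotone, and there are no space-time error terms to estimate. The conditions on the potentials serve to bound the mass of $\nu$, and the cases $n=3$ and $n\geq4$ differ only in the choice of one piece of $\nu$.

Several ingredients come from earlier work. The local laws of Section \ref{laws} are those of \cite{CCL}, and the positivity of the nonmagnetic terms is as in \cite{CGT,PV,GV}. Choosing a radial weight through its bilaplacian is an idea of \cite{BRV}. Pairing the trapping component of the field with the tangential gradient is due to \cite{FV}, whose multiplier for $n=3$ is itself an average of $\abs{x-y}$ over a point mass and a sphere. Dyadic sums of convex weights are common in local smoothing; see for example \cite{MMT}. What we add is the background measure and its pointwise inequality. The only results quoted without proof are Hardy's inequality and the Heinz--Kato inequality.

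Section \ref{prelim} contains the conditions on the potentials and the basic facts about the weights. Section \ref{laws} derives the virial identity, and Section \ref{interaction} proves Theorem \ref{main}. The appendix checks the required regularity for two standard classes of solutions.

\section{Preliminaries}\label{prelim}
With $F_{\alpha\beta}=\pd_\alpha A_\beta-\pd_\beta A_\alpha$, we have
\begin{equation}\label{rules}
\pd_\alpha(\bar vw)=\overline{D_\alpha v}\,w+\bar vD_\alpha w,\qquad D_\alpha D_\beta-D_\beta D_\alpha=iF_{\alpha\beta}.
\end{equation}
Let $H^1_A=\{v\in L^2:\nabla_Av\in L^2\}$. The operator $-\lap_A$ is the one associated with the form $\norm{\nabla_Av}_{L^2}^2$ on $H^1_A$. Since $\abs{\nabla\abs v}\leq\abs{\nabla_Av}$, Hardy's inequality gives
\begin{equation}\label{hardy}
\big\|\abs{x-y}^{-1}v\big\|_{L^2_x}\leq\tfrac2{n-2}\norm{\nabla_Av}_{L^2},\qquad v\in H^1_A,\ y\in\R^n.
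\end{equation}
For a real symmetric matrix $Z$ and $\xi\in\mathbb C^n$ we write
\[
Z[\xi]=Z_{jk}\re(\xi_j\bar\xi_k)=Z[\re\xi]+Z[\im\xi].
\]

\subsection{Conditions on the gauge potentials}
Let $\abs{dA}$ be the operator norm of the matrix $(F_{jk})$. The trapping component $B_\tau$ is the vector with entries $x_jF_{jk}/\abs x$. It is orthogonal to $x$ by antisymmetry. Fix $0<b<1$ and set
\[
U=\abs x\abs{B_\tau}^2+2(\pd_rA_0)_+,\qquad W=\abs{dA}^{2b}+\abs{\nabla A_0},\qquad h=\abs{dA}^{2-2b}.
\]
For $V\geq0$ define
\[
\norm V_*=\frac12\int_0^\infty r^2\sup_{\abs x=r}V\,dr\quad(n=3),\qquad
\norm V_*=\frac{\sup\abs x^3V}{(n-1)(n-3)}\quad(n\geq4).
\]
With $C_j=\{2^j\leq\abs x\leq2^{j+1}\}$, our conditions are
\begin{gather}
\norm U_*<1,\label{small}\\
\norm W_*<\infty,\label{finite}\\
\sum_{j\in\mathbb Z}2^j\sup_{C_j}h<\infty.\label{dyadic}
\end{gather}

\begin{remark}\label{compare}
Conditions \eqref{finite} and \eqref{dyadic} are the boundedness conditions of \cite{CCL}. The smallness condition there reads, for $n=3$ and some $M>0$,
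\[
\frac{(M+\frac12)^2}{M}\int_0^\infty r^3\sup_{\abs x=r}\abs{B_\tau}^2dr+(2M+1)\int_0^\infty r^2\sup_{\abs x=r}(\pd_rA_0)_+dr<\frac12,
\]
and, for $n\geq4$,
\[
\big\|\abs x^2B_\tau\big\|_{L^\infty}^2+2\big\|\abs x^3(\pd_rA_0)_+\big\|_{L^\infty}<\tfrac23(n-1)(n-3).
\]
The first implies $\norm U_*<\frac12$, because $(M+\frac12)^2\geq2M$ and $2M+1>1$. The second implies $\norm U_*<\frac23$. Hence \eqref{small} holds in both cases. We do not use the Coulomb gauge or the positivity of $-\lap_A+A_0$, which are also assumed in \cite{CCL}. The threshold $(n-1)(n-3)$ appeared earlier in the resolvent estimates of \cite{Fanelli}.
\end{remark}

\subsection{Weights generated by measures}
For a finite positive measure $\nu$ of mass $\norm\nu$, let
\[
a_\nu(x)=\int(\abs{x-y}-\abs y)\,d\nu(y).
\]
The Hessian $\eta(z)$ of $\abs z$ is even and nonnegative. Indeed, for real $\xi$,
\[
\eta(z)[\xi]=\frac{\abs{\xi\wedge z}^2}{\abs z^3},\qquad\text{where }\abs{\xi\wedge z}^2=\abs\xi^2\abs z^2-(\xi\cdot z)^2.
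\]
Thus $a_\nu$ is convex, with $\nabla^2a_\nu=\eta*\nu$ and $\abs{\nabla a_\nu}\leq\norm\nu$. Moreover,
\begin{equation}\label{bilap}
-\lap^2a_\nu=\begin{cases}8\pi\nu,&n=3,\\ (n-1)(n-3)\,\abs x^{-3}*\nu,&n\geq4.\end{cases}
\end{equation}
When $n=3$ all our measures have densities, so $-\lap^2a_\nu$ is always a nonnegative, locally integrable function.

The Heinz--Kato inequality \cite{Heinz,Kato} states that if $L\geq0$ is self-adjoint, $S$ is symmetric on the domain of $L$, and $\norm{Sv}\leq\norm{Lv}$ there, then $\abs{\langle Sv,v\rangle}\leq\langle Lv,v\rangle$. It gives the usual bound for the action (compare \cite[Lemma 3.1]{FV}).

\begin{lem}\label{action}
For $v\in H^1_A$,
\[
\Big|\int\nabla a_\nu\cdot\im(\bar v\nabla_Av)\,dx\Big|\leq3\norm\nu\,\norm{(-\lap_A)^{\frac14}v}_{L^2}^2.
\]
\end{lem}
\begin{proof}
By Fubini's theorem we may take $\nu=\delta_y$. The operator
\[
S=-i\Big(\frac{x-y}{\abs{x-y}}\cdot\nabla_A+\frac{n-1}{2\abs{x-y}}\Big)
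\]
is symmetric on $H^1_A$, and the integral equals $\langle Sv,v\rangle$. By \eqref{hardy}, $\norm{Sv}_{L^2}\leq3\norm{\nabla_Av}_{L^2}$. Now take $L=3(-\lap_A)^{1/2}$.
\end{proof}

\section{Local Conservation Laws and Virial Identity}\label{laws}
\subsection{Local conservation laws}
Put
\[
\rho=\abs u^2,\qquad J=\im(\bar u\nabla_Au),\qquad G=\tfrac p{p+1}\rho^{p+1},\qquad f_j=2F_{kj}J_k-\rho\,\pd_jA_0.
\]
The local laws are
\begin{align}
\pd_t\rho&=-2\dv J,\label{mass}\\
\pd_tJ_j&=-2\pd_k\re(\overline{D_ku}\,D_ju)+\pd_j\big(\tfrac12\lap\rho-G\big)+f_j.\label{mom}
\end{align}
To derive them, write $D_tu=i(\lap_Au-N)$ with $N=\abs u^{2p}u$. By \eqref{rules},
\begin{align*}
\pd_t\rho&=2\re(\bar uD_tu)=-2\dv J+2\im(\bar uN),\\
\pd_tJ_j&=\pd_j\im(\bar uD_tu)+2\im(\overline{D_tu}\,D_ju)+F_{0j}\rho\\
&=\pd_j\re(\bar u\lap_Au)-2\re(\overline{\lap_Au}\,D_ju)-\rho\,\pd_jA_0+\big\{2\re(\bar ND_ju)-\pd_j\re(\bar uN)\big\}.
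\end{align*}
Here $\im(\bar uN)=0$, and the braces equal $\rho^p\pd_j\rho-\pd_j\rho^{p+1}=-\pd_jG$. It remains to insert two more consequences of \eqref{rules}:
\begin{align*}
\re(\bar u\lap_Au)&=\tfrac12\lap\rho-\abs{\nabla_Au}^2,\\
2\re(\overline{\lap_Au}\,D_ju)&=2\pd_k\re(\overline{D_ku}\,D_ju)-\pd_j\abs{\nabla_Au}^2-2F_{kj}J_k.
\end{align*}

As in \cite{CCL}, solutions are taken regular enough for these laws to hold and be integrated. Precisely, we require that $u\in C([0,T];H^1_A)$, that $G$ and $f$ be integrable on $(0,T)\times\R^n$, and that \eqref{mass}--\eqref{mom} hold there as distributions. This requirement is only qualitative; see the appendix for sufficient conditions. By \eqref{mass}, $\int\rho\,dx$ is constant in time.

\subsection{Virial identity}
Let $\nabla a(t,x)$ be bounded and continuous, together with its first time derivative and its first three space derivatives. We test \eqref{mom} against $\nabla a$. All the densities are integrable, so a cutoff at spatial infinity can be removed, and we obtain
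\begin{equation}\label{virial}
\frac d{dt}\int\nabla a\cdot J\,dx=\int\Big(\pd_t\nabla a\cdot J+2\nabla^2a[\nabla_Au]-\tfrac12\rho\lap^2a+G\lap a+\nabla a\cdot f\Big)dx.
\end{equation}
For $a=a_\nu$ we denote the sum of the second and third terms of the integrand by
\[
Q_\nu=2\nabla^2a_\nu[\nabla_Au]-\tfrac12\rho\lap^2a_\nu.
\]
Both summands are nonnegative, and both are linear in $\nu$.

\section{Interaction Morawetz Estimate}\label{interaction}
The conditions on the potentials enter through the following statement, which does not involve the equation.

\begin{prop}\label{background}
Assume \eqref{small}--\eqref{dyadic}. There is a finite positive measure $\nu$, depending only on $n$ and the potentials, such that for every $u\in H^1_A$,
\begin{equation}\label{key}
Q_\nu+\nabla a_\nu\cdot f\geq\abs f\qquad\text{almost everywhere.}
\end{equation}
\end{prop}

We first deduce the theorem and then construct $\nu$.

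\subsection{Proof of Theorem \ref{main}}
Let $m=\norm{u_0}_{L^2}^2$, identify $\rho(t)$ with a measure of mass $m$, and define
\[
a=a_{\rho(t)}+m\,a_\nu,\qquad \cM(t)=\int\nabla a\cdot J\,dx.
\]
By Lemma \ref{action},
\begin{equation}\label{Mbound}
\abs{\cM(t)}\leq3(1+\norm\nu)\,m\,\norm{(-\lap_A)^{\frac14}u(t)}_{L^2}^2.
\end{equation}
We compute as if $a$ were smooth, and justify this at the end. By \eqref{mass}, $\pd_t\nabla a=-2\eta*J$. Hence \eqref{virial} gives $\cM'=P_1+P_2+P_3+P_4$, where
\begin{align*}
P_1&=-\frac12\int\rho\,\lap^2a_\rho\,dx,\\
P_2&=2\iint\Big(\rho(y)\,\eta(x-y)[\nabla_Au(x)]-J(x)\cdot\eta(x-y)J(y)\Big)dx\,dy,\\
P_3&=\int G\lap a\,dx,\\
P_4&=\int\Big(m\,(Q_\nu+\nabla a_\nu\cdot f)+\nabla a_\rho\cdot f\Big)dx.
\end{align*}
By \eqref{bilap}, $-\lap^2a_\rho$ is a positive multiple of $|\nabla|^{-(n-3)}\rho$, so
\[
P_1=c_n\big\||\nabla|^{-\frac{n-3}2}\rho\big\|_{L^2}^2,\qquad c_n>0.
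\]
For $P_2$, let $Z=\eta(x-y)\geq0$. Then $Z[J]\leq\rho\,Z[\nabla_Au]$, and the Cauchy--Schwarz inequality gives
\[
J(x)\cdot ZJ(y)\leq\tfrac12\rho(y)Z[\nabla_Au(x)]+\tfrac12\rho(x)Z[\nabla_Au(y)].
\]
The two terms on the right have the same double integral because $\eta$ is even. Thus $P_2\geq0$. Next, $P_3\geq0$ by convexity. Finally, the integrand of $P_4$ is nonnegative by \eqref{key}, since $\abs{\nabla a_\rho}\leq m$. Therefore $\cM'\geq P_1$, and \eqref{im} follows from \eqref{Mbound} by integration in time.

To justify the computation, replace $a$ by $a*\zeta_\epsilon$, where $\zeta_\epsilon\geq0$ is an even mollifier. Then \eqref{virial} applies. The bound \eqref{Mbound} is unchanged, since mollifying a measure preserves its mass. The terms $P_2$ and $P_3$ remain nonnegative, since $\eta*\zeta_\epsilon$ is even and nonnegative, and we discard them. The other terms not containing $f$ have nonnegative integrands that converge almost everywhere as $\epsilon\to0$, so Fatou's lemma applies to them. The terms containing $f$ converge by dominated convergence. Hence $\int_0^T(P_1+P_4)\,dt$ is at most twice the supremum of the right side of \eqref{Mbound}, and $P_4\geq0$ as before. \qed

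\subsection{Construction of the background measure}
We prove Proposition \ref{background} by combining two measures, one controlling $W\rho$ and the other $h\abs{\nabla_Au}^2$.

\subsubsection{Control of $W\rho$}
By \eqref{small} and \eqref{finite}, there is $\theta>0$ such that $V=U+2\theta W$ has $\norm V_*\leq1$. Let
\[
\nu_0=\frac1{8\pi}\Big(\sup_{\abs z=\abs x}V(z)\Big)dx\quad(n=3),\qquad\nu_0=\delta_0\quad(n\geq4).
\]
In both cases $\nu_0$ is radial, $\norm{\nu_0}\leq1$, and $-\lap^2a_{\nu_0}\geq V$ by \eqref{bilap}. The weight $a_{\nu_0}$ is radial and convex, so its radial derivative $a'$ lies in $[0,1]$, and
\[
\nabla^2a_{\nu_0}[\nabla_Au]\geq\frac{a'}{\abs x}\abs{\nabla_A^\tau u}^2,\qquad
\nabla a_{\nu_0}\cdot f=-a'\,(2B_\tau\cdot J+\rho\,\pd_rA_0).
\]
Here $\nabla_A^\tau u$ is the component of $\nabla_Au$ orthogonal to $x$. Since $B_\tau$ is also orthogonal to $x$,
\[
2\abs{B_\tau\cdot J}\leq2\abs{B_\tau}\abs u\abs{\nabla_A^\tau u}\leq\frac2{\abs x}\abs{\nabla_A^\tau u}^2+\frac{\abs x}2\abs{B_\tau}^2\rho.
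\]
It follows that
\begin{equation}\label{nu0}
Q_{\nu_0}+\nabla a_{\nu_0}\cdot f\geq\tfrac12(V-a'U)\rho\geq\theta W\rho.
\end{equation}

\subsubsection{Control of $h\abs{\nabla_Au}^2$}
Let $\lambda_R$ be the uniform probability measure on the ball $\abs y\leq R$. For $\abs x\leq R$ and real $\xi$,
\[
\nabla^2a_{\lambda_R}(x)[\xi]\geq\frac1{8R^3}\int\abs{\xi\wedge(x-y)}^2d\lambda_R(y)
=\frac{\abs{\xi\wedge x}^2+\frac{n-1}{n+2}R^2\abs\xi^2}{8R^3}\geq\frac{\abs\xi^2}{20R}.
\]
The measure
\[
\nu_1=10\sum_{j\in\mathbb Z}2^{j+1}\Big(\sup_{C_j}h\Big)\lambda_{2^{j+1}}
\]
is finite by \eqref{dyadic}. Keeping only its $j$th term on $C_j$, we get
\begin{equation}\label{nu1}
Q_{\nu_1}\geq h\abs{\nabla_Au}^2.
\end{equation}

\subsubsection{Conclusion}
Since $\abs f\leq2\abs{dA}\abs u\abs{\nabla_Au}+\abs{\nabla A_0}\rho$, for every $K\geq1$ we have
\begin{equation}\label{force}
K\abs f\leq h\abs{\nabla_Au}^2+K^2W\rho.
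\end{equation}
Take $K=1+\norm{\nu_1}$ and $\nu=\nu_1+\theta^{-1}K^2\nu_0$. By \eqref{nu0}, \eqref{nu1}, \eqref{force} and $\abs{\nabla a_{\nu_1}}\leq K-1$,
\[
Q_\nu+\nabla a_\nu\cdot f\geq h\abs{\nabla_Au}^2-(K-1)\abs f+K^2W\rho\geq\abs f.
\]
This proves Proposition \ref{background} and completes the proof of Theorem \ref{main}. \qed

\appendix
\section{Validity of the local conservation laws}
The computations in \cite{CCL} take the regularity of the solution for granted. This appendix is not used above. It verifies the requirements of Section \ref{laws} in two cases. For $n=3$ and $p=1$, the first covers every solution in $C_tH^1_A$ when the potentials have no singularity. The second allows a singularity at the origin, at the level of regularity used in \cite{FV}.

\begin{lem}
Assume \eqref{finite} and \eqref{dyadic}. Let $u\in C([0,T];H^1_A)$ be a distributional solution of mNLS with $N=\abs u^{2p}u\in L^1_tL^2_x$. Suppose that either
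\begin{enumerate}
\item[(i)] $A_0$ and $A$ are $C^1$ on $\R^n$, or
\item[(ii)] $u\in L^1([0,T];\mathcal D(\lap_A))$.
\end{enumerate}
Then $G$ and $f$ are integrable, and \eqref{mass}--\eqref{mom} hold on $(0,T)\times\R^n$.
\end{lem}
\begin{proof}
We have $G\leq\abs N\abs u\in L^1$. On any open set where the potentials are $C^1$, the operator $iD_t+\lap_A$ differs from $i\pd_t+\lap$ by a first order spatial operator with continuous coefficients. Hence the mollifications $u_\epsilon$ satisfy, locally, $u_\epsilon\to u$ in $C_tH^1_x$ and $N_\epsilon:=(iD_t+\lap_A)u_\epsilon\to N$ in $L^1_tL^2_x$. The formulas for $\pd_t\rho$ and $\pd_tJ$ in Section \ref{laws} hold for the pair $(u_\epsilon,N_\epsilon)$ and pass to the limit. This gives \eqref{mass}--\eqref{mom} on that set.

By \eqref{force}, $\abs f\leq h\abs{\nabla_Au}^2+W\rho$, and $h\lesssim\abs x^{-1}$ by \eqref{dyadic}. So $f$ is integrable over $\abs x>1$. For $n=3$ this uses \eqref{finite} together with
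\[
r^{-2}\int_{\abs x=r}\rho\,d\sigma\leq\int\abs{\nabla\rho}\,dx\leq2\norm u_{L^2}\norm{\nabla_Au}_{L^2},\qquad r\geq1.
\]
In case (i), $h$ and $W$ are bounded on the unit ball, and we are done.

In case (ii), let $\psi=(\epsilon^2+\abs{x-y}^2)^{-1/2}$, so that $-\lap\psi=(n-3)\psi^3+3\epsilon^2\psi^5$. Pairing $-\lap_Au$ with $\psi u$ and using \eqref{hardy}, we find
\[
\int\big(\psi\abs{\nabla_Au}^2-\tfrac12\rho\lap\psi\big)dx\leq2\norm{\nabla_Au}_{L^2}\norm{\lap_Au}_{L^2}.
\]
Letting $\epsilon\to0$ shows that $\abs{\nabla_Au}^2/\abs x\in L^1_{t,x}$, that $\rho/\abs x^3\in L^1_{t,x}$ if $n\geq4$, and that $\rho\in L^1_tL^\infty_x$ if $n=3$. Hence $f\in L^1_{t,x}$. Also $G/\abs x\in L^1_{t,x}$ by \eqref{hardy}. Cutting off a test function near the origin, at scale $\delta<1$, changes the two laws by at most a constant times
\[
\int_0^T\int_{\abs x<2\delta}\Big(\frac{\abs{\nabla_Au}^2+G}\delta+\frac{\abs u\abs{\nabla_Au}}{\delta^2}+\abs f\Big)dx\,dt+o(1).
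\]
This tends to $0$ with $\delta$. For the middle term, use the Cauchy--Schwarz inequality and the boundedness of $\delta^{-3}\int_0^T\int_{\abs x<2\delta}\rho$.
\end{proof}

\end{document}
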